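\documentclass[12pt]{article}

\title{On the complexity of canonical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\set}[1]{\lbrace#1\rbrace}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\REG}{\mathsf{REG}}
\newcommand{\CAN}{\mathsf{CAN}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fin}{\mathrm{fin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newenvironment{axiom}[1]{\description\item[{\boldmath#1} ---]\itshape}{\enddescription}

\begin{document}

\maketitle

\begin{abstract}\noindent
  We determine the complexity of the Canonical Ramsey Theorem in every
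  exponent $n \geq 2$. Each computable coloring of $n$-tuples has an
  infinite $\Pi^0_n$ canonical set, and each set of PA degree relative
  to $\emptyset^{(n-1)}$ computes an infinite canonical set. Both
  bounds are optimal, and they close the gap left by Mileti's bounds
  $\Pi^0_{2n-2}$ and $\emptyset^{(2n-3)}$. The same method produces a
  $\Pi^0_n$ set which is $n$-cohesive.
\end{abstract}

\section{Introduction}

Given a coloring $f$ of the increasing $n$-tuples of natural numbers,
there are two classical senses in which an infinite set $C$ can be
well behaved for $f$:
\begin{description}
\item[Homogeneous ---] The coloring $f$ is constant on $[C]^n$.
\item[Canonical ---] There is a set $J \subseteq \set{1,\dots,n}$ such
  that, for all $\bar x,\bar y \in [C]^n$, we have $f(\bar x) = f(\bar
  y)$ if and only if $x_j = y_j$ for every $j \in J$.
\end{description}
If $f$ has finite range, then only $J = \emptyset$ can occur and the
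two notions agree. If the range is infinite, there may be no
homogeneous set, but Erd\H{o}s and Rado~\cite{ErdosRado} showed that
there is always a canonical one. Their result is the Canonical Ramsey
Theorem.
\begin{axiom}{$\CAN^n$}
  Every coloring $f:[\omega]^n\to\omega$ has an infinite canonical set.
\end{axiom}
It includes Ramsey's Theorem
\begin{axiom}{$\RT^n_k$}
  Every coloring $f:[\omega]^n\to\set{0,\dots,k-1}$ has an infinite
  homogeneous set.
\end{axiom}
as well as the Regressive Function Theorem of Kanamori and
McAloon~\cite{KanamoriMcAloon}. Call $f$ \emph{regressive} if $f(\bar
x) < \max(x_1,1)$ for all $\bar x$, and call $H$
\emph{min-homogeneous} if $f(\bar x)$ depends only on $x_1$ for $\bar
x \in [H]^n$.
\begin{axiom}{$\REG^n$}
  Every regressive coloring $f:[\omega]^n\to\omega$ has an infinite
  min-homogeneous set.
\end{axiom}

Let $n \geq 2$. Jockusch~\cite{Jockusch} proved that computable
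instances of $\RT^n_k$ always have $\Pi^0_n$ solutions but need not
have $\Sigma^0_n$ solutions. Since Erd\H{o}s and Rado derive $\CAN^n$
from Ramsey's Theorem in exponent $2n$, this gives $\Pi^0_{2n}$
canonical sets. Mileti~\cite{Mileti} found an inductive proof of
$\CAN^n$ and used it to obtain $\Pi^0_{2n-2}$ canonical sets, along
with canonical sets computable from any set of PA degree relative to
$\emptyset^{(2n-3)}$. The known lower bounds are that $\Sigma^0_n$
sets do not suffice and that a PA degree relative to
$\emptyset^{(n-1)}$ may be required. Mileti showed that these lower
bounds are exact for $\REG^n$. For $\CAN^n$ they meet his upper bounds
only when $n = 2$. The problem was left open for $n \geq 3$ and, to
our knowledge, the bounds have not been improved since.

We solve this problem by showing that the lower bounds are exact for
$\CAN^n$ too. For every $n \geq 2$ and every computable
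$f:[\omega]^n\to\omega$, each set of PA degree relative to
$\emptyset^{(n-1)}$ computes an infinite canonical set
(Section~\ref{S:Limits}), and there is an infinite $\Pi^0_n$ canonical
set (Section~\ref{S:Arith}). This is a counterpart to the theorem of
Shelah~\cite{Shelah} which gives the best possible number of
exponentiations in the finite version of $\CAN^n$.

Our strategy comes from the work of Corduan and
Dorais~\cite[\S2.1]{CorduanDorais} on the indecomposability of
$\omega^n$. They consider a pigeonhole principle whose conclusion has
$n$ nested quantifiers $\exists^\infty$, and so is $\Pi^0_{2n}$ as
written, and they prove it from $\Sigma^0_{n+1}$ induction. To do so,
they eliminate one variable at a time by taking a limit along a
cohesive set. The theorem of Jockusch and
Stephan~\cite{JockuschStephan} lets them choose that set so that each
elimination costs one jump instead of two.

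With infinitely many colors, a limit can be infinite. Whether this
happens is not decided by the oracle which computes the other limits,
and deciding it at each step leads back to bounds of order $2n$. We
leave it undecided. The tuples with a finite limit form a computably
enumerable set relative to the new oracle, and we carry this set along
as an additional coloring. The induction can continue because, along a
suitable cohesive set, the limit of a c.e.\ coloring is co-c.e.\
relative to the new oracle (Lemma~\ref{L:Cohesive}).

Ramsey's Theorem for c.e.\ colorings was studied by Hummel and
Jockusch~\cite{HummelJockusch:CE}. They showed that a c.e.\ subset of
$[\omega]^n$ has an infinite $\Pi^0_n$ homogeneous set, and an
infinite homogeneous set whose jump is computable from
$\emptyset^{(n)}$. Our main theorem contains both results. In
Section~\ref{S:Cohesive} we also extend their construction of a
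$\Pi^0_2$ $2$-cohesive set~\cite{HummelJockusch:Cohesive} to all
higher exponents.

\paragraph{Conventions.}
We identify $[X]^n$ with the set of increasing $n$-tuples from $X$. We
write $X \subseteq^* Y$ when $X \setminus Y$ is finite, and ``almost
all'' means all but finitely many. A set $C$ is homogeneous for $W
\subseteq [\omega]^n$ if $[C]^n$ is contained in $W$ or disjoint from
$W$. The range of the exponent $n$ in each result is given in
parentheses.

We write $P \gg Z$ when $P$ has PA degree relative to $Z$, that is,
when $P$ computes a function $d:\omega\to\set{0,1}$ with $d(e) \neq
\Phi^Z_e(e)$ whenever the latter is defined. We use the following
standard facts; see \cite{JockuschSoare,Hirschfeldt}. The relation $P
\gg Z$ depends only on Turing degrees and implies $Z <_T P$. If $P \gg
Z$, then $P$ computes a path through every infinite $Z$-computable
tree in $\omega^{<\omega}$ with a $Z$-computable bound on the entries
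at each level. We always have $Z' \gg Z$.

By the Low Basis Theorem, for every $Z$ there is a set $Q$ such that
\begin{equation}\label{E:Low}
  Q \gg Z' \quad\mbox{and}\quad Q' \equiv_T Z''.
\end{equation}
For such a $Q$ we have $Q^{(m)} \equiv_T Z^{(m+1)}$ when $m \geq 1$.
Hence, when $m \geq 2$, the $\Pi^0_m(Q)$ sets are exactly the
$\Pi^0_{m+1}(Z)$ sets. The use of~\eqref{E:Low} to pass from one
exponent to the next goes back to Jockusch~\cite{Jockusch}.

\section{Canonization and Iterated Limits}\label{S:Limits}

We begin by enlarging the class of problems so that it is closed under
taking limits.

\begin{definition}
  A \emph{$Z$-instance of exponent $n$} is a tuple $\I =
  (D,f,W_1,\dots,W_r)$, with $r \geq 0$, in which the \emph{domain}
  $D$ is an infinite $Z$-computable set, $f:[D]^n\to\omega$ is
  $Z$-computable, and each $W_i \subseteq [D]^n$ is $Z$-c.e. A
  \emph{solution} of $\I$ is an infinite set $C \subseteq D$ which is
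  canonical for $f$ and homogeneous for each $W_i$.
\end{definition}

\noindent
Every infinite subset of a solution is again a solution. The results
announced above for $\CAN^n$ are the case $Z = \emptyset$, $D =
\omega$, $r = 0$ of the following theorem.

\begin{theorem}[$2 \leq n < \omega$]\label{T:Main}
  Let $\I$ be a $Z$-instance of exponent $n$.
  \begin{enumerate}[\bfseries\upshape(a)]
  \item\label{T:Main:PA} Every $P \gg Z^{(n-1)}$ computes a solution
    of $\I$.
  \item\label{T:Main:Pi} There is a $\Pi^0_n(Z)$ solution of $\I$.
  \end{enumerate}
\end{theorem}

\noindent
Both parts are proved by induction on $n$, with
Proposition~\ref{P:Reduce} as the inductive step. We complete the
proof of part~\eqref{T:Main:PA} in Section~\ref{S:Degrees}.
Part~\eqref{T:Main:Pi} needs a separate base case, which is the
subject of Section~\ref{S:Arith}.

\subsection{Limits and Cohesive Sets}

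Let $V_0,V_1,\dots$ be the standard list of $Z$-c.e.\ sets. The next
lemma is related to the characterization of the cohesive degrees
in~\cite{JockuschStephan}. What matters for us is the complexity bound
in its second clause.

\begin{lemma}\label{L:Cohesive}
  Suppose that $D$ is infinite and $Z$-computable and that $P \gg
  Z'$. There is an infinite $P$-computable set $B \subseteq D$ such
  that:
  \begin{enumerate}[\bfseries\upshape(a)]
  \item for every $e$, either $B \subseteq^* V_e$ or $B \cap V_e$ is
    finite;
  \item the set $\set{e : B \cap V_e \mbox{ is finite}}$ is $P$-c.e.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\tau_k(z) = \set{e \leq k : z \in V_e}$. Set $m_0 = 0$, and let
  $m_{k+1}$ be the least $m > m_k$ with the following property:
  \begin{equation}\label{E:Dominate}
    \mbox{for each $z \in D$ with $z \geq m$, some
    $y \in D \cap [m_k,m)$ has $\tau_k(z) \subseteq \tau_k(y)$.}
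  \end{equation}
  Since $\tau_k$ takes finitely many values, every sufficiently large
  $m$ has this property.

  The sequence $(m_k)$ is $Z'$-computable. Indeed, given $m$, the
  oracle $Z'$ computes $\tau_k(y)$ for each $y \in D \cap [m_k,m)$.
  Property~\eqref{E:Dominate} fails exactly when there is a $z \in D$
  with $z \geq m$ such that, for each of these $y$, we have $z \in
  V_e$ for some $e \leq k$ outside $\tau_k(y)$. With the finite sets
  $\tau_k(y)$ as parameters, this is a $\Sigma^0_1(Z)$ condition.

  Each set $F_k = D \cap [m_k,m_{k+1})$ is nonempty because $D$ is
  infinite. Let $T$ be the tree of finite sequences
  $(b_0,\dots,b_\ell)$ such that $b_k \in F_k$ for $k \leq \ell$ and
  \begin{equation}\label{E:Monotone}
    \tau_k(b_{k+1}) \subseteq \tau_k(b_k)
  \end{equation}
  for $k < \ell$. This tree is $Z'$-computable and has a
  $Z'$-computable bound. It is infinite: starting from any $b_\ell \in
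  F_\ell$, we can use~\eqref{E:Dominate} to choose
  $b_{\ell-1},\dots,b_0$ in turn. Thus $P$ computes a path $b_0 < b_1
  < \cdots$ through $T$. Let $B$ be the set of its entries.

  By~\eqref{E:Monotone}, if $k \geq e$ and $b_k \notin V_e$, then
  $b_{k+1} \notin V_e$. So either $b_k \in V_e$ for all $k \geq e$, in
  which case $B \subseteq^* V_e$, or $b_k \notin V_e$ for some $k \geq
  e$, in which case $B \cap V_e$ is finite. The second alternative is
  $\Sigma^0_1(P)$, since $Z' \leq_T P$.
\end{proof}

\noindent
If $R$ is $Z$-computable, then exactly one of $B \cap R$ and $B
\setminus R$ is finite. Applying the second clause to $R$ and to its
complement, we see that $P$ decides whether $B \subseteq^* R$,
uniformly in an index for the characteristic function of $R$.

\subsection{Limits and Canonical Sets}

We now eliminate the last variable of an instance. As in Mileti's
proof~\cite{Mileti}, a tuple $\bar x$ is colored by the eventual
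behavior of the function $z \mapsto f(\bar x,z)$.

\begin{proposition}[$2 \leq n < \omega$]\label{P:Reduce}
  Let $D$, $P$ and $B$ be as in Lemma~\ref{L:Cohesive}. For every
  $Z$-instance $\I$ of exponent $n$ with domain $D$, there is a
  $P$-instance $\I^*$ of exponent $n-1$ with domain $B$ such that:
  \begin{enumerate}[\bfseries\upshape(a)]
  \item\label{P:Reduce:thin} every solution $C$ of $\I^*$ has a $(C
    \oplus P)$-computable subset which is a solution of $\I$;
  \item\label{P:Reduce:same} if $n \geq 3$, every solution of $\I^*$
    is itself a solution of $\I$.
  \end{enumerate}
  Moreover, if the function of $\I$ is constant, then so is that of
  $\I^*$.
\end{proposition}

\begin{proof}
  Write $\I = (D,f,W_1,\dots,W_r)$. For $\bar x,\bar y \in
  [B]^{n-1}$, let $\bar x \sim \bar y$ mean that $f(\bar x,z) = f(\bar
  y,z)$ for almost all $z \in B$. This is an equivalence relation, and
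  it is $P$-computable by the remark following
  Lemma~\ref{L:Cohesive}. Let $f^*(\bar x)$ be the least code of a
  tuple equivalent to $\bar x$. Then $f^*$ is $P$-computable, and it
  is constant if $f$ is.

  Let $W^*_0$ be the set of $\bar x \in [B]^{n-1}$ for which there is
  a number $v$ such that $f(\bar x,z) = v$ for almost all $z \in B$.
  We denote this number by $v(\bar x)$. For each particular $v$ the
  condition is $P$-decidable, so $W^*_0$ is $P$-c.e.\ and $v(\bar x)$
  is a partial $P$-computable function. For $1 \leq i \leq r$, let
  \begin{equation*}
    W^*_i = \set{\bar x \in [B]^{n-1} :
      (\bar x,z) \in W_i \mbox{ for only finitely many } z \in B}.
  \end{equation*}
  These sets are $P$-c.e.\ by Lemma~\ref{L:Cohesive}.

  Given a finite $F \subseteq B$, say that $z \in B$ is \emph{ready
  for $F$} if $z$ exceeds every element of $F$ and the following hold
  for all $\bar x,\bar y \in [F]^{n-1}$.
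  \begin{enumerate}[(i)]
  \item We have $f(\bar x,z) = f(\bar y,z)$ if and only if $\bar x
    \sim \bar y$.
  \item For $1 \leq i \leq r$, we have $(\bar x,z) \in W_i$ if and
    only if $\bar x \notin W^*_i$.
  \item If $\bar x \in W^*_0$, then $f(\bar x,z) = v(\bar x)$. If
    $\bar x \notin W^*_0$, then $f(\bar x,z)$ is not among the values
    of $f$ on $[F]^n$.
  \end{enumerate}
  By the first clause of Lemma~\ref{L:Cohesive}, almost every $z \in
  B$ is ready for $F$. For the second half of (iii), note that if
  $\bar x \notin W^*_0$, then each fixed value is taken by $f(\bar
  x,z)$ for only finitely many $z \in B$. Furthermore, once we are
  told which tuples from $F$ belong to which of $W^*_0,\dots,W^*_r$,
  readiness for $F$ is $P$-decidable. Here we use $Z' \leq_T P$ to
  decide membership in $W_i$.

  Let $h(t)$ be the least $m \geq t$ such that every $z \in B$ above
  $m$ is ready for every $F \subseteq B \cap [0,t]$. The preceding
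  remarks show that $h$ is total and $P'$-computable. By the Limit
  Lemma, $h(t) = \lim_s h_s(t)$ for a uniformly $P$-computable
  sequence $(h_s)$. If $n \geq 3$, define the $P$-c.e.\ set
  \begin{equation*}
    W^*_{r+1} = \set{\bar x \in [B]^{n-1} : (\exists s)[x_2 \leq h_s(x_1)]}.
  \end{equation*}
  If $n = 2$, let $W^*_{r+1} = \emptyset$. In either case, put $\I^* =
  (B,f^*,W^*_0,\dots,W^*_{r+1})$.

  \medskip\noindent
  \emph{Claim. If $C$ is a solution of $\I^*$ and each $z \in C$ is
  ready for $C \cap [0,z)$, then $C$ is a solution of $\I$.}
  \medskip

  For $1 \leq i \leq r$, condition (ii) and homogeneity for $W^*_i$
  give homogeneity for $W_i$. Let $J \subseteq \set{1,\dots,n-1}$
  witness that $C$ is canonical for $f^*$, so that two tuples in
  $[C]^{n-1}$ are equivalent exactly when they agree on $J$.

  Suppose first that $[C]^{n-1} \subseteq W^*_0$. By (iii), $f(\bar
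  x,z) = v(\bar x)$ for all $(\bar x,z) \in [C]^n$. Since $v(\bar x) =
  v(\bar y)$ if and only if $\bar x \sim \bar y$, the set $J$
  witnesses that $C$ is canonical for $f$.

  Otherwise $[C]^{n-1}$ is disjoint from $W^*_0$. Consider $(\bar
  x,z)$ and $(\bar y,w)$ in $[C]^n$. If $w < z$, then all entries of
  $(\bar y,w)$ lie in $C \cap [0,z)$, so $f(\bar x,z) \neq f(\bar
  y,w)$ by (iii). The case $z < w$ is symmetric. If $w = z$, then (i)
  shows that $f(\bar x,z) = f(\bar y,w)$ exactly when $\bar x$ and
  $\bar y$ agree on $J$. Thus $J \cup \set{n}$ witnesses that $C$ is
  canonical for $f$. This proves the claim.

  \medskip
  For part~\eqref{P:Reduce:thin}, let $C$ be a solution of $\I^*$.
  Membership in each of $W^*_0,\dots,W^*_r$ is constant on
  $[C]^{n-1}$. With these $r+1$ bits fixed, readiness for finite
  subsets of $C$ is uniformly $P$-decidable. So $C \oplus P$ computes
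  the sequence $c_0 < c_1 < \cdots$ in which $c_k$ is the least
  element of $C$ that is ready for $\set{c_0,\dots,c_{k-1}}$. The
  claim applies to the set of its terms.

  For part~\eqref{P:Reduce:same}, let $n \geq 3$ and let $C$ be a
  solution of $\I^*$. For fixed $x_1$ the numbers $h_s(x_1)$ are
  bounded, so $[C]^{n-1}$ is not contained in $W^*_{r+1}$. It is
  therefore disjoint from $W^*_{r+1}$. Every pair $t < z$ from $C$
  begins a tuple in $[C]^{n-1}$, and hence satisfies $h(t) < z$.
  Taking $t$ to be the predecessor of $z$ in $C$, we see that $z$ is
  ready for $C \cap [0,z)$. This holds trivially for $z = \min C$, so
  the claim applies to $C$.
\end{proof}

\subsection{Limits and Degrees}\label{S:Degrees}

In exponent $1$, no further jump is needed.

\begin{lemma}\label{L:Unary}
  Every $Z$-instance of exponent $1$ has a $Z$-computable solution.
\end{lemma}

\begin{proof}
  Choose a maximal $S \subseteq \set{1,\dots,r}$ such that $X = D \cap
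  \bigcap_{i \in S} W_i$ is infinite. Then $X$ is $Z$-c.e., and $X
  \cap W_i$ is finite for $i \notin S$. So $X$ has an infinite
  $Z$-computable subset $Y$ which is homogeneous for every $W_i$. On
  $Y$, either $f$ takes some value infinitely often or $f$ takes
  infinitely many values. Accordingly, $f$ is constant or injective on
  an infinite $Z$-computable subset of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}\eqref{T:Main:PA}]
  We argue by induction on $n$, for all $Z$ at once. If $n = 2$ and $P
  \gg Z'$, Proposition~\ref{P:Reduce} gives a $P$-instance $\I^*$ of
  exponent $1$. It has a $P$-computable solution by
  Lemma~\ref{L:Unary}, and so $\I$ has one by
  Proposition~\ref{P:Reduce}\eqref{P:Reduce:thin}.

  Suppose that $n \geq 3$ and $P \gg Z^{(n-1)}$. Choose $Q$ as
  in~\eqref{E:Low}, and apply Proposition~\ref{P:Reduce} with $Q$ in
  place of $P$ to obtain a $Q$-instance $\I^*$ of exponent $n-1$.
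  Since $Q^{(n-2)} \equiv_T Z^{(n-1)}$, the induction hypothesis gives
  a $P$-computable solution of $\I^*$. This is a solution of $\I$ by
  Proposition~\ref{P:Reduce}\eqref{P:Reduce:same}.
\end{proof}

The matching lower bound is due to Mileti~\cite{Mileti}. We include a
short proof for completeness.

\begin{proposition}[$2 \leq n < \omega$]\label{P:Lower}
  For every $Z$ there is a $Z$-computable regressive
  $f:[\omega]^n\to\omega$ such that $H \oplus Z \gg Z^{(n-1)}$ for
  every infinite min-homogeneous set $H$.
\end{proposition}

\begin{proof}
  Write $Z^{(n-1)} = \lim_y K_y$, where the sets $K_y$ are uniformly
  $Z^{(n-2)}$-computable. Let $g_1(e,y) = 1-a$ if $\Phi_e^{K_y}(e)$
  halts within $y$ steps with output $a \in \set{0,1}$, and let
  $g_1(e,y) = 0$ otherwise. By $n-2$ applications of the Limit Lemma,
  there is a $Z$-computable $\set{0,1}$-valued function $g$ such that
  \begin{equation*}
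    g_1(e,y_1) = \lim_{y_2\to\infty}\cdots\lim_{y_{n-1}\to\infty}
    g(e,y_1,\dots,y_{n-1}).
  \end{equation*}
  (When $n = 2$, take $g = g_1$.) Define the regressive coloring
  \begin{equation*}
    f(x,\bar y) = \sum_{e \,:\, 2^{e+1} \leq x} g(e,\bar y)\,2^e.
  \end{equation*}

  Suppose $H$ is infinite and min-homogeneous. Given $e$, let $x$ be
  the least element of $H$ with $x \geq 2^{e+1}$. Then $g(e,\bar y)$
  has the same value $d(e)$ for all $\bar y \in [H]^{n-1}$ with $y_1 >
  x$, and $d \leq_T H \oplus Z$. If $\Phi_e^{Z^{(n-1)}}(e) = a \in
  \set{0,1}$, then choosing $y_1,\dots,y_{n-1} \in H$ successively
  large enough gives $d(e) = 1-a$.
\end{proof}

\noindent
A regressive coloring takes finitely many values once $x_1$ is fixed.
An infinite canonical set for it must therefore have $J \subseteq
\set{1}$, and so is min-homogeneous.

\begin{corollary}[$2 \leq n < \omega$]\label{C:Degrees}
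  A set $P$ computes an infinite canonical set for every computable
  $f:[\omega]^n\to\omega$ if and only if $P \gg \emptyset^{(n-1)}$.
  Moreover, there is a single computable $f$ all of whose infinite
  canonical sets have PA degree relative to $\emptyset^{(n-1)}$.
\end{corollary}

\noindent
This $f$ has no infinite $\Sigma^0_n$ canonical set, since such a set
would have an infinite $\emptyset^{(n-1)}$-computable subset. Both
parts of Theorem~\ref{T:Main} are thus optimal.

For two principles $\mathsf{A}$ and $\mathsf{B}$, recall that
$\mathsf{A} \leq_c \mathsf{B}$ means that every instance $Z$ of
$\mathsf{A}$ computes an instance of $\mathsf{B}$ such that, for each
solution $H$ of the latter, $H \oplus Z$ computes a solution of $Z$.
The next corollary shows that, in this sense, the exponent $2n$ used
by Erd\H{o}s and Rado can be lowered to $n+1$ and no further.

\begin{corollary}[$2 \leq n < \omega$]\label{C:Reductions}
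  For every $k \geq 2$,
  \begin{equation*}
    \RT^n_k <_c \REG^n \equiv_c \CAN^n <_c \RT^{n+1}_2.
  \end{equation*}
\end{corollary}

\begin{proof}
  Both $\RT^n_k$ and $\REG^n$ reduce to $\CAN^n$ without changing the
  coloring. Proposition~\ref{P:Lower} and
  Theorem~\ref{T:Main}\eqref{T:Main:PA} give $\CAN^n \leq_c \REG^n$.

  The reduction $\REG^n \leq_c \RT^{n+1}_2$ is a familiar argument;
  compare \cite{KanamoriMcAloon,HirschfeldtJockusch}. Given a
  regressive $f$, color $(x,y_1,\dots,y_n)$ according to whether
  \begin{equation*}
    f(x,y_1,\dots,y_{n-1}) = f(x,y_2,\dots,y_n).
  \end{equation*}
  Let $H$ be infinite and homogeneous. By Ramsey's Theorem, $f(\min
  H,\cdot)$ is constant on the tuples from some infinite subset of
  $H$, so equality holds throughout $H$. Shifting one entry at a time,
  we get $f(x,\bar y) = f(x,\bar z)$ for tuples from $H$ with $x <
  y_1$ and $y_{n-1} < z_1$. Any two tuples lie below a third, so $H$
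  is min-homogeneous.

  Cholak, Jockusch, and Slaman~\cite[\S12]{CholakJockuschSlaman}
  showed that every computable instance of $\RT^n_k$ has a solution
  which does not compute $\emptyset^{(n-1)}$. So $\CAN^n \not\leq_c
  \RT^n_k$ by Corollary~\ref{C:Degrees}. Finally, every computable
  instance of $\CAN^n$ has an $\emptyset^{(n)}$-computable solution,
  while some computable instance of $\RT^{n+1}_2$ has no
  $\Sigma^0_{n+1}$ solution~\cite{Jockusch}. So $\RT^{n+1}_2
  \not\leq_c \CAN^n$.
\end{proof}

\section{The Arithmetical Hierarchy}\label{S:Arith}

Most of this section is devoted to the case $n = 2$ of
Theorem~\ref{T:Main}\eqref{T:Main:Pi}.

\begin{proposition}\label{P:Pairs}
  Every $Z$-instance of exponent $2$ has a $\Pi^0_2(Z)$ solution.
\end{proposition}

\noindent
The case $r = 0$ is due to Mileti~\cite{Mileti}, and the case of one
c.e.\ coloring with $f$ constant is due to Hummel and
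Jockusch~\cite{HummelJockusch:CE}. We need to treat $f$ and several
c.e.\ colorings together. Our proof is an elaboration of the movable
marker construction of Jockusch~\cite{Jockusch}.

Fix an instance $(D,f,W_1,\dots,W_r)$ of exponent $2$. To lighten the
notation we take $Z = \emptyset$; every step relativizes.

\subsection{Marker Preliminaries}

A \emph{position} consists of elements $x_0 < \cdots < x_k$ of $D$
together with an index for a c.e.\ set $X \subseteq D$. Fix a position
and write $x = x_k$. We will list the ways in which $x$ can behave on
a subset of $X$.

For $z \in X$ with $z > x$, let $j(z)$ be the least $j < k$ such that
$f(x,z) = f(x_j,z)$, and let $j(z) = -1$ if there is no such $j$. For
$-1 \leq j < k$ and $S \subseteq \set{1,\dots,r}$, put
\begin{equation*}
  Y_{j,S} = \set{z \in X : z > x,\ j(z) = j,\mbox{ and }
    (x,z) \in W_i \mbox{ for all } i \in S}.
\end{equation*}
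For $v \in \omega$, put
\begin{equation*}
  Y_{j,S,v} = \set{z \in Y_{j,S} : f(x,z) = v}.
\end{equation*}
We also define a set $Y_{j,S,*} = \set{z_1 < z_2 < \cdots}$, possibly
finite or empty. Start with $z_0 = x$, and let $z_{p+1}$ be the first
$z$ in the enumeration of $Y_{j,S}$ such that $z > z_p$ and
\begin{equation}\label{E:Grow}
  f(x,z) > f(a,b) \quad\mbox{for all $a < b \leq z_p$ in $D$.}
\end{equation}
This set is infinite if and only if $f(x,\cdot)$ is unbounded on
$Y_{j,S}$. All of these sets are c.e., uniformly in the position.

An \emph{option} is a triple $(j,S,v)$ with $v \in \set{*} \cup
\omega$, and its \emph{set} is $Y_{j,S,v}$. Options are ordered
lexicographically, with the following conventions. The numbers $j$ are
in increasing order. The sets $S$ are in a fixed order in which every
set precedes its proper subsets. The last coordinate is ordered as
$*,0,1,2,\dots$. The \emph{$t$-option} of a position is the first
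option whose set has an element above $t$, if there is one.

\begin{lemma}\label{L:Options}
  Every position has the following properties.
  \begin{enumerate}[\bfseries\upshape(a)]
  \item\label{L:Options:exist} If $t \geq x$ and $X$ has an element
    above $t$, then the $t$-option exists and can be found uniformly
    with oracle $\emptyset'$.
  \item\label{L:Options:exact} If $(j,S,v)$ is the $t$-option and $z >
    t$ belongs to its set, then $S = \set{i : (x,z) \in W_i}$.
  \item\label{L:Options:limit} If $X$ is infinite, then the $t$-option
    is the same for all large $t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each $z \in X$ above $x$ lies in $Y_{j(z),\emptyset}$, and each
  $Y_{j,S}$ is the union of the sets of the options $(j,S,v)$. So, for
  part~\eqref{L:Options:exist}, $\emptyset'$ finds the first of the
  finitely many pairs $(j,S)$ for which $Y_{j,S}$ has an element above
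  $t$, and then searches for the first suitable $v$.

  For part~\eqref{L:Options:exact}, if $(x,z) \in W_i$ with $i \notin
  S$, then $z \in Y_{j,S\cup\set{i}}$. This puts $z$ in the set of an
  earlier option, which is impossible.

  For part~\eqref{L:Options:limit}, let $(j,S)$ be the first pair for
  which $Y_{j,S}$ is infinite. If $f(x,\cdot)$ is unbounded on
  $Y_{j,S}$, let $v = *$. Otherwise $Y_{j,S,*}$ is finite, and we let
  $v$ be the least number for which $Y_{j,S,v}$ is infinite. In both
  cases $Y_{j,S,v}$ is infinite, while the sets of all earlier options
  have finite union.
\end{proof}

The \emph{kind} of the option $(j,S,v)$ is $(j,S,*)$ if $v = *$, and
is $(j,S,\fin)$ otherwise. We order kinds lexicographically, with $*$
before $\fin$ and with $j$ ranging over all integers $j \geq -1$.
Every kind has finitely many predecessors, and passing to a later
option never leads to an earlier kind.

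\subsection{Marker Construction}

\begin{proof}[Proof of Proposition~\ref{P:Pairs}]
  The construction uses the oracle $\emptyset'$. At the start of each
  stage we have finitely many \emph{markers} $x_0 < \cdots < x_{k-1}$,
  each of which holds an option. Initially there are no markers. The
  markers and their options determine c.e.\ sets
  \begin{equation*}
    D = X_0 \supseteq X_1 \supseteq \cdots \supseteq X_k
  \end{equation*}
  as follows: the position of $x_i$ is $(x_0,\dots,x_i;X_i)$, and
  $X_{i+1}$ is the set of the option held by $x_i$.

  At stage $s$, let $t$ be the maximum of $s$ and all numbers that
  have ever been markers. There are two cases.
  \begin{itemize}
  \item Suppose some $X_{i+1}$ with $i < k$ has no element above $t$,
    and take the least such $i$. Then $X_i$ has an element above $t$.
    Using Lemma~\ref{L:Options}\eqref{L:Options:exist}, give $x_i$ its
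    $t$-option. Remove the markers $x_{i+1},\dots,x_{k-1}$.
  \item Otherwise, appoint the least element of $X_k$ above $t$ as a
    new marker $x_k$, and give it the first option in the order.
  \end{itemize}

  The number $t$ never decreases. So, at every stage, no option
  preceding the one held by a marker has an element above $t$ in its
  set. It follows that a marker only ever moves to later options. It
  also follows that, whenever the second case applies, each of
  $x_0,\dots,x_{k-1}$ holds its $t$-option. Note that a number which
  has been removed is never appointed again.

  We show by induction on $k$ that the first $k$ markers and their
  options eventually stop changing, and that the final $X_k$ is
  infinite. Assume this for $k$, and consider the stages after these
  have settled. The marker $x_k$ is appointed, if it is not already
  present, and it is never removed. Its option changes only finitely
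  often, by Lemma~\ref{L:Options}\eqref{L:Options:limit}. The set of
  its last option is infinite, since otherwise the first case would
  eventually apply to $x_k$ again.

  From now on, $x_0 < x_1 < \cdots$ denote the permanent markers.
  Suppose that the final option of $x_i$ is $(j,S,v)$, and let $m >
  i$. When $x_m$ was appointed, the earlier markers already held their
  final options, and $x_m$ was chosen above $t$ in $X_m \subseteq
  X_{i+1}$. This has the following consequences.
  \begin{enumerate}[(i)]
  \item We have $(x_i,x_m) \in W_\ell$ if and only if $\ell \in S$, by
    Lemma~\ref{L:Options}\eqref{L:Options:exact}.
  \item If $j = -1$, then $f(x_i,x_m) \neq f(x_\ell,x_m)$ for all
    $\ell < i$. If $j \geq 0$, then $j$ is the least $\ell < i$ with
    $f(x_i,x_m) = f(x_\ell,x_m)$.
  \item If $v \in \omega$, then $f(x_i,x_m) = v$.
  \item If $v = *$, then $f(x_i,x_m) > f(a,b)$ for all permanent
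    markers $a < b < x_m$.
  \end{enumerate}
  To check (iv), write $X_{i+1} = \set{z_1 < z_2 < \cdots}$, $z_0 =
  x_i$ and $x_m = z_{p+1}$. A permanent marker $b < x_m$ is either at
  most $x_i$ or an element of $X_{i+1}$. Hence $b \leq z_p$,
  and~\eqref{E:Grow} applies.

  We claim that some kind is the final kind of infinitely many
  permanent markers. This is clear if infinitely many of them have
  first coordinate $-1$. Otherwise, observe that if $x_i$ has first
  coordinate $j \geq 0$, then $x_j$ has first coordinate $-1$, by the
  minimality in (ii). So only finitely many first coordinates occur,
  and the claim follows in this case too.

  Let $\kappa$ be the first kind that occurs infinitely often. Choose
  $c$ above all permanent markers whose final kind precedes $\kappa$.
  Let $C$ be the infinite set of permanent markers above $c$ whose
  final kind is $\kappa$. A marker appointed at stage $s$ exceeds $s$,
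  so $x \in C$ if and only if
  \begin{itemize}
  \item $x > c$ and $x$ is appointed at some stage $s < x$; and
  \item at no stage is $x$ removed or given an option of a kind later
    than $\kappa$.
  \end{itemize}
  This condition is $\Pi^0_1(\emptyset')$, so $C$ is $\Pi^0_2$.

  By (i), the set $C$ is homogeneous for each $W_\ell$. Let $j$ be the
  first coordinate of $\kappa$. By (ii), for all $x < x' < z$ in $C$,
  we have $f(x,z) = f(x',z)$ if $j \geq 0$ and $f(x,z) \neq f(x',z)$
  if $j = -1$. If the last coordinate of $\kappa$ is $\fin$, then
  $f(x,z)$ depends only on $x$, by (iii). If it is $*$, then pairs
  from $C$ with different second entries have different colors, by
  (iv). Thus $C$ is canonical for $f$, with $J$ given by the following
  table.
  \begin{equation*}
    \begin{array}{c|cc}
      & j \geq 0 & j = -1 \\
      \hline
      \fin & \emptyset & \set{1} \\
      {*} & \set{2} & \set{1,2}
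    \end{array}
  \end{equation*}
  So $C$ is a solution, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}\eqref{T:Main:Pi}]
  We argue by induction on $n$, for all $Z$ at once. The case $n = 2$
  is Proposition~\ref{P:Pairs}. For $n \geq 3$, choose $Q$ as
  in~\eqref{E:Low}, and let $\I^*$ be the $Q$-instance of exponent
  $n-1$ given by Proposition~\ref{P:Reduce}. By the induction
  hypothesis, $\I^*$ has a $\Pi^0_{n-1}(Q)$ solution $C$. Since $n-1
  \geq 2$, the set $C$ is $\Pi^0_n(Z)$. It is a solution of $\I$ by
  Proposition~\ref{P:Reduce}\eqref{P:Reduce:same}.
\end{proof}

\subsection{Generalized Cohesive Sets}\label{S:Cohesive}

An infinite set $C$ is \emph{$n$-cohesive relative to $Z$} if, for
every $Z$-c.e.\ set $W \subseteq [\omega]^n$, some cofinite subset of
$C$ is homogeneous for $W$. Hummel and
Jockusch~\cite{HummelJockusch:Cohesive} showed that there is a
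$\Delta^0_{n+1}$ $n$-cohesive set for each $n \geq 2$, and they
improved this to $\Pi^0_2$ when $n = 2$. We use the relativized form
of the latter theorem: for every $Z$, some $\Pi^0_2(Z)$ set is
$2$-cohesive relative to $Z$.

The set $B$ in Proposition~\ref{P:Reduce} serves all instances with a
given domain. This lets us extend their improvement to every exponent.
We are not aware of an earlier proof for any $n \geq 3$.

\begin{theorem}[$2 \leq n < \omega$]\label{T:Cohesive}
  For every $Z$, some $\Pi^0_n(Z)$ set is $n$-cohesive relative to
  $Z$.
\end{theorem}

\begin{proof}
  We argue by induction on $n$, starting from the theorem just quoted.
  Let $n \geq 3$. Choose $Q$ as in~\eqref{E:Low}, and let $B =
  \set{b_0 < b_1 < \cdots}$ be given by Lemma~\ref{L:Cohesive} for $D
  = \omega$ and $P = Q$. By the induction hypothesis, some
  $\Pi^0_{n-1}(Q)$ set $A$ is $(n-1)$-cohesive relative to $Q$. The
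  map $k \mapsto b_k$ is increasing and $Q$-computable, so $C =
  \set{b_k : k \in A}$ has the same two properties. In particular, $C$
  is $\Pi^0_n(Z)$.

  Given a $Z$-c.e.\ set $W \subseteq [\omega]^n$, apply
  Proposition~\ref{P:Reduce} to $\I = (\omega,f,W)$ with $f$ constant.
  The instance $\I^*$ has domain $B$ and consists of a constant
  function and finitely many $Q$-c.e.\ sets. Hence some cofinite
  subset of $C$ is a solution of $\I^*$. By
  Proposition~\ref{P:Reduce}\eqref{P:Reduce:same}, this subset is
  homogeneous for $W$.
\end{proof}

\noindent
This bound is also optimal. No $n$-cohesive set is $\Sigma^0_n$,
because some computable instance of $\RT^n_2$ has no $\Sigma^0_n$
solution~\cite{Jockusch}.

\section{Conclusions and Questions}

We have seen that canonization costs one jump for each variable that
is eliminated. For $n \geq 2$, the earlier upper bounds and the
optimal ones compare as follows.
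\begin{equation*}
  \begin{array}{l|cc}
    & \mbox{Earlier} & \mbox{Optimal} \\
    \hline
    \mbox{Canonical sets, by degree} & {}\gg \emptyset^{(2n-3)} & {}\gg \emptyset^{(n-1)} \\
    \mbox{Canonical sets, by definability} & \Pi^0_{2n-2} & \Pi^0_n \\
    \mbox{$n$-cohesive sets, $n \geq 3$} & \Delta^0_{n+1} & \Pi^0_n
  \end{array}
\end{equation*}

Theorem~\ref{T:Cohesive} handles all c.e.\ colorings at once, whereas
Theorem~\ref{T:Main} handles one function $f$ at a time. It is natural
to ask for a common generalization.

\begin{question}
  For $n \geq 2$, is there an infinite $\Pi^0_n$ set which has, for
  every computable $f:[\omega]^n\to\omega$, a cofinite subset
  canonical for $f$?
\end{question}

A canonical set for $f$ depends only on the equivalence relation
$f(\bar x) = f(\bar y)$. In Proposition~\ref{P:Reduce} we used the
computability of this relation to see that $W^*_0$ is $P$-c.e., and we
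do not know what happens without it.

\begin{question}
  What are the optimal bounds for canonizing a c.e.\ equivalence
  relation on $[\omega]^n$?
\end{question}

A similar gap between $n$ and $2n$ arises for Milliken's Tree Theorem.
Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey~\cite{Milliken}
showed that its computable instances of height $n$ have
$\Delta^0_{2n-1}$ solutions. Our proof of Lemma~\ref{L:Cohesive}
relies on choosing the next element from a finite set found in
advance, and we do not see how to arrange this for strong subtrees.

\begin{question}
  Is there an analogue of Lemma~\ref{L:Cohesive} for strong subtrees
  which yields $\Delta^0_{n+1}$ solutions of Milliken's Tree Theorem
  in height $n$?
\end{question}

\end{document}
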